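# The equicontinuity region of a discrete subgroup of PU(1,n) from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cano and Seade proved that the equicontinuity region of a discrete group $G\subset PU(1,n)$ acting on $\mathbb P^n_{\mathbb C}$ is the complement of the hyperplanes tangent to the ball at limit points. They also proved that $G$ acts properly discontinuously there, and that orbits of compact subsets accumulate only on the limit set. We derive the whole theorem from one inequality, obtained by applying the invariance of the Hermitian form to a difference of two vectors. The proof uses neither quasi-projective limits nor the Cartan decomposition.

## 1. The theorem and earlier proofs

Write vectors of $\mathbb C^{n+1}$ as $v=(v_0,v')$ with $v'\in\mathbb C^n$. Let $z\cdot\bar w=\sum_j z_j\bar w_j$, and let $|\cdot|$ be the Euclidean norm. The group $U(1,n)$ preserves the form
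$$\langle u,v\rangle=u'\cdot\overline{v'}-u_0\overline{v_0}.$$
Identify $z\in\mathbb C^n$ with $[1:z]\in\mathbb P=\mathbb P^n_{\mathbb C}$. Then $PU(1,n)$ preserves the open unit ball $B\subset\mathbb C^n$, which is complex hyperbolic space.

For $a\in\overline B$ put
$$\ell_a(v)=v_0-v'\cdot\bar a=-\langle v,(1,a)\rangle,\qquad H_a=\{[v]\in\mathbb P:\ell_a(v)=0\}.$$
Thus $H_0=\mathbb P\setminus\mathbb C^n$ is the hyperplane at infinity. For $p\in\partial B$, the hyperplane $H_p$ has affine equation $z\cdot\bar p=1$. It is the complex hyperplane tangent to $\partial B$ at $p$; it contains $p$ and misses $B$.

Let $G\subset PU(1,n)$ be a discrete subgroup. We use the usual definitions.

- An *accumulation point of the orbit* of $K\subset\mathbb P$ is a limit of points $g_m(x_m)$, where $x_m\in K$ and the $g_m\in G$ are distinct.
- The *Chen–Greenberg limit set* $\Lambda$ is the set of accumulation points of orbits of points of $B$ [CG].
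- The *equicontinuity region* $\mathrm{Eq}(G)$ is the set of points having an open neighbourhood on which $G$ is a normal family of maps into $\mathbb P$. Normal means that every sequence of distinct elements has a subsequence converging uniformly on compact sets.

**Theorem** (Cano–Seade [CS, Theorem 1]). *For every discrete subgroup $G\subset PU(1,n)$:*

1. $\mathrm{Eq}(G)=\mathbb P\setminus\bigcup_{p\in\Lambda}H_p$.
2. *The accumulation points of the orbit of any compact $K\subset\mathrm{Eq}(G)$ lie in $\Lambda$.*
3. *$G$ acts properly discontinuously on $\mathrm{Eq}(G)$: for such $K$, only finitely many $g\in G$ satisfy $g(K)\cap K\neq\emptyset$.*

### Earlier proofs

The case $n=2$ is implicit in Navarrete's work [N]. The proof in [CS] compactifies the projective group by Furstenberg's quasi-projective maps, and determines the kernels and images of the limit maps. It also uses limits of lines in a Grassmannian, the classification of isometries, the existence of a non-elliptic element in an infinite discrete group, and the minimality of $\Lambda$.

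The simplest earlier proof that I know is due to Cano, Liu and López [CLL, §3, Corollary 3.8]. They take the Cartan decompositions of a sequence $g_m$ and make the compact factors converge. They then compute the quasi-projective limits of $g_m$ and $g_m^{-1}$, and identify their kernels as tangent hyperplanes. Finally they determine the limits of $g_m(x_m)$ when $x_m$ approaches the kernel.

Recent work places this method in more general settings. The paper [BCNS] treats subgroups of $PSL(3,\mathbb C)$, and [CLSS] treats flag manifolds of semisimple groups. Both use the Cartan decomposition. For the equicontinuity region of subgroups of $PU(1,n)$, [CLSS, Corollary 6.37] refers to [CLL].

### What is new

The contribution of this note is the proof. Lemma 1 is a short computation for a single transformation. It replaces the Cartan decomposition, the limit maps, and the identification of their kernels and images. It gives both inclusions in (1). Writing $a=g^{-1}(0)$, it says that:

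- away from $H_a$, the map $g$ is nearly constant when $a$ is near the sphere;
- $g$ sends $H_a$ itself to the fixed hyperplane $H_0$.

Finite, elementary and non-elementary groups are treated together, for every $n\ge1$. Section 2 is the complete proof, and it uses no result from the references. It includes the standard facts that orbits tend to the sphere and that $\Lambda$ can be computed from a single orbit.

The ingredients have precedents. Inequality (A) below can also be deduced from the classical normal form for automorphisms of the ball [R, §2.2]; here it is obtained without a normal form. The conclusion of Lemma 2 is in [CS], as is the idea of disproving normality with moving points. Pulling back a fixed hyperplane appears, for $n=2$, in [BCN, §2].

## 2. The proof

The key observation is that the indefinite form is Euclidean on vectors whose zeroth coordinate vanishes.

**Lemma 1.** *Let $g\in PU(1,n)$ and $a=g^{-1}(0)$. Then $g(H_a)=H_0$, and for every $x=[v]\notin H_a$,*
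$$|g(x)-g(0)|\le\sqrt{1-|a|^2}\;\frac{|v'|}{|\ell_a(v)|}.\tag{A}$$

*Proof.* Let $e=(1,0)$. Choose a lift $M\in U(1,n)$ of $g$ with $M^{-1}e=c\,(1,a)$ and $c>0$. Since $\langle e,e\rangle=-1$, we have $c^2(1-|a|^2)=1$. For every $v$,
$$(Mv)_0=-\langle Mv,e\rangle=-\langle v,M^{-1}e\rangle=c\,\ell_a(v).\tag{B}$$
Hence $g(H_a)=H_0$.

If $x=[v]\notin H_a$, scale $v$ so that $\ell_a(v)=1=\ell_a(e)$. By (B), $Mv=c\,(1,g(x))$ and $Me=c\,(1,g(0))$. Therefore
$$c^2|g(x)-g(0)|^2=\langle Mv-Me,\,Mv-Me\rangle=\langle v-e,\,v-e\rangle\le|v'|^2.\qquad\square$$

**Lemma 2.** *Every sequence of distinct elements of $G$ has a subsequence $(g_m)$ for which there are $p,q\in\Lambda\cap\partial B$ such that*
$$g_m^{-1}(0)\to p\qquad\text{and}\qquad g_m\to q\ \text{ uniformly on compact subsets of }\mathbb P\setminus H_p .$$

*Proof.* For $r<1$, the set $\{g\in PU(1,n):|g^{-1}(0)|\le r\}$ is compact. Indeed, its lifts to $U(1,n)$ form a closed set of matrices, which is bounded by (B) and the identity $|Mv|^2=\langle v,v\rangle+2|(Mv)_0|^2$. A discrete subgroup is closed, so this compact set contains only finitely many elements of $G$.

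Applying this to the sequence and to its inverses, we may pass to a subsequence with
$$a_m:=g_m^{-1}(0)\to p\in\partial B,\qquad g_m(0)\to q\in\partial B .$$
Both limits lie in $\Lambda$ by definition.

Let $K\subset\mathbb P\setminus H_p$ be compact. There is $\delta>0$ such that $|\ell_p(v)|\ge2\delta$ whenever $[v]\in K$ and $|v|=1$. Once $|a_m-p|\le\delta$, these vectors satisfy $|\ell_{a_m}(v)|\ge\delta$. Then (A) gives
$$\sup_{x\in K}|g_m(x)-g_m(0)|\le\delta^{-1}\sqrt{1-|a_m|^2}\longrightarrow0.\qquad\square$$

**Proof of the Theorem.** In Lemma 2 the hyperplane $H_p$ misses $B$, so $g_m(z)$ and $g_m(0)$ have the same limit for every $z\in B$. Hence $\Lambda=\overline{G(0)}\cap\partial B$, and $\Lambda$ is compact. Put
$$\Omega=\mathbb P\setminus\bigcup_{p\in\Lambda}H_p .$$
This set is open, because its complement is the projection of the compact set $\{(p,x)\in\Lambda\times\mathbb P:x\in H_p\}$.

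*Step 1: points of $\Omega$.* By Lemma 2, every sequence of distinct elements of $G$ has a subsequence that converges to a constant in $\Lambda$, uniformly on compact subsets of $\Omega$. So $\Omega\subset\mathrm{Eq}(G)$, and the orbit of a compact $K\subset\Omega$ accumulates only on $\Lambda$.

If $g(K)$ met $K$ for infinitely many $g$, that orbit would have an accumulation point in $K$. This is impossible: $p\in H_p$ for each $p\in\Lambda$, so $\Lambda\cap\Omega=\emptyset$.

*Step 2: points outside $\Omega$.* Let $x=[v]\in H_p$ with $p\in\Lambda$. Thus $v_0=v'\cdot\bar p$ and $v'\ne0$. Choose distinct $g_m\in G$ with $a_m=g_m^{-1}(0)\to p$. By Lemma 2 we may assume that $g_m\to q\in\partial B$ off $H_p$. The points
$$x_m=[\,v'\cdot\bar a_m:v'\,]\in H_{a_m}$$
converge to $x$, and $g_m(x_m)\in H_0$ by Lemma 1.

Suppose a subsequence of $(g_m)$ converged uniformly near $x$. Its limit would be continuous and equal to $q$ off the nowhere dense set $H_p$, hence identically $q$. Then $g_m(x_m)\to q$ along that subsequence. But $H_0$ is closed and does not contain $q$. So $x\notin\mathrm{Eq}(G)$.

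Thus $\mathrm{Eq}(G)=\Omega$, which is (1). This set is $G$-invariant, since $Gh=G$ for each $h\in G$. Step 1 now gives (2) and (3). $\square$

## 3. Two by-products

First, the argument gives a rate in part (2).

**Corollary 3.** *Let $G$ be discrete and let $K\subset\mathrm{Eq}(G)$ be compact. There is a constant $C$ such that, for all but finitely many $g\in G$, the set $g(K)$ lies in the closed Euclidean ball with centre $g(0)$ and radius $C\sqrt{1-|g^{-1}(0)|^2}$.*

*Proof.* We may assume that $G$ is infinite. By compactness there is $\delta>0$ with $|\ell_p(v)|\ge2\delta$ for all $p\in\Lambda$ and all unit vectors $v$ with $[v]\in K$. By Lemma 2, for all but finitely many $g$ the point $a=g^{-1}(0)$ is within $\delta$ of $\Lambda$. For these $g$ we have $|\ell_a(v)|\ge\delta$, and (A) gives the claim with $C=1/\delta$. $\square$

Second, part (1) needs neither discreteness nor a group.

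**Corollary 4.** *Let $S\subset PU(1,n)$ be any subset, and put $L=\partial B\cap\overline{\{g^{-1}(0):g\in S\}}$. Then*
$$\mathrm{Eq}(S)=\mathbb P\setminus\bigcup_{p\in L}H_p .$$

*Proof.* The right side is open because $L$ is compact. Any sequence in $S$ has a subsequence with $g_m^{-1}(0)\to p\in\overline B$ and $g_m(0)\to q\in\overline B$.

If $|p|<1$, this subsequence stays in a compact subset of $PU(1,n)$, as shown in the proof of Lemma 2. A further subsequence then converges uniformly on $\mathbb P$. If $|p|=1$, then $p\in L$, and the last paragraph of that proof gives $g_m\to q$ uniformly on compact subsets of $\mathbb P\setminus H_p$. So $S$ is normal on the right side.

Conversely, each $p\in L$ arises from such a sequence of distinct elements of $S$. Step 2 applies to this sequence, since $q\notin H_0$, and shows that $H_p$ misses $\mathrm{Eq}(S)$. $\square$
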